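\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Matrix-vector products for quantum subspace diagonalization\\ in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical step of sample-based quantum diagonalization repeatedly multiplies vectors by a Hamiltonian projected onto $D$ bit-strings of length $n$. For a molecule the projected matrix can have $\Omega(Dn^{2})$ nonzero elements, and current solvers, including \textsc{Fulqrum}, pay for each of them. We show that this is unnecessary. For any two-body qubit or fermionic Hamiltonian, any list of bit-strings and any fixed $\eps>0$, we compute the product exactly in time $O(Dn^{1+\eps}\log^{4}D)+\mathrm{poly}(n)$, including all preprocessing of the subspace. When $D$ is a large power of $n$, this nearly matches the time needed to read the bit-strings. The method splits the matrix into signed submatrices of a constant number of fixed polynomial matrices, with total side length $O(D\log^{4}D)$ at any filling, and applies them by rectangular matrix multiplication. On the tensor-product subspaces used in quantum chemistry the exponent of $n$ falls from $2$ to $1/2+\eps$, and for $r$-body interactions with $r\ge3$ it falls from $r$ to $2r/3+\eps$. The results are asymptotic operation counts. No implementation or timings are reported.
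\end{abstract}

Sample-based quantum diagonalization (SQD) estimates eigenvalues of a many-body Hamiltonian by measuring bit-strings on a quantum processor and diagonalizing classically within their span \cite{kanno,robledo,yu}. Selected configuration interaction does the same with bit-strings that are chosen classically \cite{tubman,li}. In both, the size of the subspace that can be used is set by the cost of the classical eigenproblem.

Let $H$ act on $n$ qubits or fermionic modes, and let $\cS\subseteq\{0,1\}^{n}$ contain $D\ge2$ bit-strings. The projected Hamiltonian $H_{\cS}$ is the $D\times D$ matrix with elements $\langle x|H|y\rangle$ for $x,y\in\cS$. Iterative eigensolvers access it through the sparse matrix-vector product (SpMV) $v\mapsto H_{\cS}v$, so a cheaper SpMV benefits all of them. The regime of interest for SQD is that in which $D$ is polynomial in $n$.

The \textsc{Fulqrum} framework of Nation, Saki and Kang \cite{fulqrum} supplies this product for both qubit and fermionic systems. Its general method sorts the terms of $H$ into $G$ groups according to the bits they flip and examines the groups for each row. This takes of order $DG$ steps, with $G=\Theta(n^{4})$ for a molecule with dense integrals. A more recent solver for Pauli sums uses the same grouping \cite{iiyama}. Residue arrays and auxiliary string tables locate connected pairs of bit-strings with fewer failed searches \cite{stampfuss,tubman,li}. For subspaces built from separate spin-up and spin-down strings, there are also the caches of Ref.~\cite{fulqrum}, GPU and distributed evaluation \cite{doi,xu}, and factors shared between spin strings \cite{shared}. These techniques reduce the cost of finding and evaluating a matrix-element. However, a molecular $H_{\cS}$ can have $\Omega(Dn^{2})$ nonzero elements, and we know of no exact method for arbitrary or tensor-product subspaces whose worst-case cost is polynomially below that count.

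In this work we give such a method. Most matrix-elements are never formed, and for two-body Hamiltonians the running time is almost linear in the $Dn$ bits that specify the subspace. We build on four earlier ideas. Routing a two-body operator through intermediate determinants comes from full configuration interaction \cite{knowles,harrison}. Charging a mismatch between two strings to the lighter branch of a trie comes from the $k$-errata trees of Cole, Gottlieb and Lewenstein \cite{cgl}. Treating small and large subproblems separately comes from triangle counting and sparse matrix multiplication \cite{ayz,yz}. The low amortized cost of applying one matrix to many vectors is due to Lotti and Romani \cite{lotti}. Our contribution is an exact block factorization of $H_{\cS}$, fermionic signs included, in which each bit-string meets only polylogarithmically many intermediates, together with the bounds that follow from it.

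\section{Results}\label{sec:results}

Time is counted on a random-access machine with words of $O(\log(Dn))$ bits and exact, unit-cost arithmetic on complex numbers. All algorithms are deterministic. The results hold for the Hamiltonians of \emph{order} $r$ defined in Sec.~(\ref{sec:ham}). This class contains every $r$-local qubit Hamiltonian and every polynomial of degree at most $2r$ in fermionic ladder operators, so molecular Hamiltonians have order two. No sparsity, low rank or symmetry of the coefficients is assumed. Implied constants may depend on $r$ and $\eps$.

\begin{theorem}\label{thm:main}
Fix $r\ge2$ and $\eps>0$. Put $\kappa_{2}=1$, and $\kappa_{r}=2r/3$ for $r\ge3$. There is a constant $C$ such that, given any $H$ of order $r$, any $\cS$ and any $v$, the product $H_{\cS}v$ can be computed in time
\[
O\big(D\,n^{\kappa_{r}+\eps}\log^{2r}D+n^{C}\big),
\]
using $O(D\log^{2r}D+n^{C})$ words of memory in addition to the input.
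\end{theorem}

The idea is easiest to see for double excitations. Two bit-strings at Hamming distance four are made to walk toward one another, one bit-flip at a time, until they meet at a string that we call their \emph{core}. A rule derived from $\cS$ decides which of the two moves at each step, and it leaves any string only $O(\log D)$ possible moves. Pairs that share a core and a pattern of moves form a block of $H_{\cS}$. Up to row and column signs, all blocks with the same pattern are submatrices of one fixed matrix. The difficult case is two moves on each side, where that matrix has $O(n^{2})$ rows and columns. A block with at most $n$ rows and columns is applied directly. Larger blocks are padded with zeros and processed together, at a cost of $n^{2+\eps}$ each. In either case the cost per row or column is $O(n^{1+\eps})$.

The constant $C$ grows as $\eps$ shrinks. The following corollary shows that a polynomial saving is already available at moderate $D$, and also with Strassen's algorithm \cite{strassen} alone.

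\begin{corollary}\label{cor:explicit}
Let $H$ have order two.
\begin{enumerate}
\item[(a)] If $D\ge n^{c}$ for a fixed $c\ge3$, then $H_{\cS}v$ can be computed in time $O(Dn^{1+1/(2c-3)}\log^{4}D)$.
\item[(b)] Any algorithm that multiplies $m\times m$ matrices in time $O(m^{w})$, with $2<w\le3$, gives time $O((Dn^{w-1}+n^{2w})\log^{4}D)$. For $D\ge n^{4}$, Strassen's algorithm gives $O(Dn^{1.81}\log^{4}D)$.
\end{enumerate}
\end{corollary}

For orientation, the largest subspaces for the four molecules of Ref.~\cite{fulqrum} have $\log D/\log n$ between $3.7$ and $4.7$. Our bounds are compared with the two earlier cost measures in Tbl.~(\ref{tab:costs}).

\begin{table}[t]
\centering
\begin{tabular}{llccc}
\toprule
Hamiltonian & Subspace & $DG$ & Nonzero elements & This work\\
\midrule
Two-body fermionic & arbitrary & $Dn^{4}$ & $Dn^{2}$ & $Dn^{1+\eps}$\\
Two-body fermionic & arbitrary, $D\ge n^{4}$ & $Dn^{4}$ & $Dn^{2}$ & $Dn^{6/5}$\\
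$r$-body fermionic, $r\ge3$ & arbitrary & $Dn^{2r}$ & $Dn^{r}$ & $Dn^{2r/3+\eps}$\\
Two-local qubit, after setup & arbitrary & $Dn^{2}$ & $Dn$ & $Dn^{1/2+\eps}$\\
Molecular & tensor product & $Dn^{4}$ & $Dn^{2}$ & $Dn^{1/2+\eps}$\\
\bottomrule
\end{tabular}
\caption{Cost of one SpMV for dense couplings, omitting powers of $\log D$. The third column is the cost of examining every group for every row. The fourth is attained by the examples of Proposition~\ref{prop:limits}(a), and so bounds from below the worst-case cost of any method that visits each element. Entries containing $\eps$ assume that the subspace, or each factor of a tensor product, has at least $n^{C}$ strings.}
\label{tab:costs}
\end{table}

\subsection{Condensed matter}

For spin models with couplings between all pairs, such as long-range Heisenberg models, the part of Theorem~\ref{thm:main} that costs $n$ per bit-string is needed only once. Later products are cheaper.

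\begin{theorem}\label{thm:spin}
For every $\eps>0$ there is a constant $C$ with the following property. For any two-local qubit Hamiltonian and any $\cS$, after a setup taking time $O(Dn^{1+\eps}\log^{2}D+n^{C})$, each product $H_{\cS}v$ takes time $O(Dn^{1/2+\eps}\log^{2}D+n^{C})$.
\end{theorem}

\subsection{Quantum chemistry}

The chemistry benchmarks of Ref.~\cite{fulqrum} all use a tensor-product subspace $\cS=\cA\times\cB$. Here $\cA$ and $\cB$ are arbitrary lists of $D_{\alpha}$ spin-up and $D_{\beta}$ spin-down strings of length $n/2$, and $D=D_{\alpha}D_{\beta}$. A molecular Hamiltonian has the form
\begin{equation}\label{eq:mol}
H=H_{\alpha}\otimes1+1\otimes H_{\beta}+\sum_{p,q,p',q'}V_{pq,p'q'}\,E_{pq}\otimes E_{p'q'},\qquad E_{pq}=f_{p}^{\dagger}f_{q},
\end{equation}
where $H_{\alpha}$ and $H_{\beta}$ are two-body operators on a single spin sector. The product structure saves a further factor of $\sqrt n$.

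\begin{theorem}\label{thm:tps}
For every $\eps>0$ there is a constant $C$ such that, for any $H$ of the form (\ref{eq:mol}) and any $\cS=\cA\times\cB$, the product $H_{\cS}v$ can be computed in time
\[
O\Big(\big(Dn^{1/2+\eps}+(D_{\alpha}+D_{\beta})\,n^{C}\big)\log^{4}D\Big),
\]
including preprocessing, with $O(D+(D_{\alpha}+D_{\beta})\log^{4}D+n^{C})$ words of memory.
\end{theorem}

\subsection{Limits on the cost}

Three elementary observations put these bounds in context.

\begin{proposition}\label{prop:limits}
\leavevmode
\begin{enumerate}
\item[(a)] For every fixed $k\ge r$ there are subspaces with $D=\Theta(n^{k})$ on which a generic $r$-body fermionic Hamiltonian has $\Omega(Dn^{r})$ nonzero elements, and a generic two-local qubit Hamiltonian has $\Omega(Dn)$. There are tensor-product subspaces with $D_{\alpha}=D_{\beta}=\Theta(n^{k})$ on which a generic Hamiltonian of the form (\ref{eq:mol}) has $\Omega(Dn^{2})$.
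\item[(b)] For $D\le2^{n-1}$, a deterministic algorithm that computes $H_{\cS}v$ from an arbitrary list of strings must, in the worst case, read all $Dn$ bits of the list.
\item[(c)] Let $n=3\ell$, $m=\ell^{2}$ and $K\le2^{\ell}$. Multiplying any $m\times m$ matrix by any $m\times K$ matrix is an instance of computing $H_{\cS}v$ with $H$ of order two and $D=Km$.
\end{enumerate}
\end{proposition}

By (a), our bounds cannot be reached by building a sparse matrix or by evaluating its elements on the fly. By (b), for $r=2$ and polynomial $D\ge n^{C}$, Theorem~\ref{thm:main} is optimal up to a factor $n^{\eps}$ and logarithms. By (c), some use of fast matrix multiplication is unavoidable: a method of cost $Dn^{2-\delta}$ with $\delta>0$ performs the product in (c) in $O(Km^{2-\delta/2})$ operations, rather than the classical $Km^{2}$.

\section{Discussion}\label{sec:discussion}

We have shown that the number of nonzero elements is not a lower bound on the cost of SpMV in a sampled subspace. As the operator $H_{\cS}$ is unchanged, the method can be paired with any eigensolver that accepts a matrix-free product. It also yields reduced density matrices. Once $\cS$ is fixed, our algorithm is a straight-line program in $v$ and the coefficients of $H$. The derivatives of $v^{\dagger}H_{\cS}v$ with respect to those coefficients are the expectation values of the individual terms. By the Baur--Strassen theorem \cite{baur}, all of them can be computed with a constant-factor increase in the number of arithmetic operations.

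The results have clear limitations. At present subspace sizes, the worst-case factor $\log^{4}D$ and the constants in rectangular matrix multiplication outweigh the saving in $n$, so the theorems do not predict a shorter runtime than \textsc{Fulqrum} on its benchmarks. We have not analyzed rounding errors. For general subspaces our memory bound is below the worst-case size of the sparse matrix, but above that of plain matrix-free evaluation.

Finally, Proposition~\ref{prop:limits}(b) applies to preprocessing and the first product taken together. We do not know whether later products for a molecule can cost $Dn^{1-\delta}$ on every subspace, nor whether the exponents $1/2$ and $2r/3$ are optimal. Recent algorithms for selected entries of matrix products \cite{avw} may be relevant to these questions.

\section{Methods}\label{sec:methods}

The construction has three parts: a common form for qubit and fermionic Hamiltonians, a data structure that depends only on the subspace, and the evaluation of the resulting blocks. We write $[n]=\{1,\dots,n\}$ and identify bit-strings with subsets of $[n]$. Thus $x\oplus I$ is $x$ with the bits in $I$ flipped, and $x\oplus y$ is the set of positions where $x$ and $y$ differ.

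\subsection{Hamiltonian representations}\label{sec:ham}

Let $\hat n_{i}$ be the diagonal operator that reads bit $i$. For qubits put $\gamma_{i}=X_{i}$. For fermions put $\gamma_{i}=f_{i}+f_{i}^{\dagger}$, which is $Z_{1}\cdots Z_{i-1}X_{i}$ under the Jordan--Wigner transformation. In both cases $\gamma_{i}$ is Hermitian, squares to one, and flips bit $i$ up to a sign. Distinct $\gamma_{i}$ commute for qubits and anticommute for fermions. For $F\subseteq[n]$, let $\Gamma_{F}$ be the product of the $\gamma_{i}$, $i\in F$, in increasing order.

We say that $H$ has \emph{order} $r$ if
\begin{equation}\label{eq:order}
H=\sum_{|F|\le2r}\Gamma_{F}\,P_{F}(\hat n_{1},\dots,\hat n_{n}),
\end{equation}
where $P_{F}$ is a multilinear polynomial, each monomial of which has at most $r-\lceil|F|/2\rceil$ variables outside $F$. The input consists of the $O(n^{2r})$ coefficients of these polynomials. The sets $F$ correspond to the groups of Ref.~\cite{fulqrum}, and
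\begin{equation}\label{eq:element}
\langle x|H|y\rangle=\langle x|\Gamma_{F}|y\rangle\,P_{F}(y),\qquad F=x\oplus y,
\end{equation}
with $P_{F}=0$ when $|F|>2r$.

\subsubsection{Qubit Hamiltonians}

The operator $Z_{i}$ and the two projectors are affine functions of $\hat n_{i}$. The operators $X_{i}$, $Y_{i}$ and the two ladder operators are $X_{i}$ times such a function. A term on at most $r$ qubits that flips the set $F$ therefore has at most $r-|F|$ diagonal factors outside $F$, and has order $r$.

\subsubsection{Fermionic Hamiltonians}

We have $f_{i}=\gamma_{i}\hat n_{i}$ and $f_{i}^{\dagger}=\gamma_{i}(1-\hat n_{i})$. Also $\hat n_{i}\gamma_{i}=\gamma_{i}(1-\hat n_{i})$, and $\hat n_{i}$ commutes with every other $\gamma$. In a product of at most $2r$ ladder operators, move all $\gamma$'s to the left and cancel equal pairs. The result is $\pm\Gamma_{F}$ times a function of the occupations of the modes involved, where $F$ is the set of modes that occur an odd number of times. Every other mode involved occurs at least twice, so there are at most $r-\lceil|F|/2\rceil$ of them. The product thus has order $r$. The conversion takes constant time per term.

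\subsection{Subspace data structure}\label{sec:subspace}

For $T\subseteq\{0,1\}^{n}$ and $x\in T$, let $T(x,i)$ be the set of strings in $T$ that agree with $x$ at all positions before $i$. Call position $i$ \emph{light for $x$ in $T$} if fewer than half of the strings in $T(x,i)$ have the bit $x_{i}$ at position $i$, or if exactly half do and $x_{i}=1$. This notion, which also underlies Ref.~\cite{cgl}, has two properties.
\begin{enumerate}
\item[(L1)] A string has at most $\log_{2}|T|$ light positions. Indeed $T(x,1)=T$, the sets $T(x,i)$ are nested and contain $x$, and $|T(x,i+1)|\le|T(x,i)|/2$ when $i$ is light.
\item[(L2)] If $x,y\in T$ first differ at position $i$, then $i$ is light for exactly one of them. Indeed $T(x,i)=T(y,i)$ and $x_{i}\ne y_{i}$.
\end{enumerate}

Put $\cS_{0}=\cS$ and, for $t=1,\dots,2r$,
\[
\cS_{t}=\cS_{t-1}\cup\big\{x\oplus\{i\}:\ x\in\cS_{t-1},\ i\text{ light for }x\text{ in }\cS_{t-1}\big\}.
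\]
By (L1), $|\cS_{t}|\le|\cS_{t-1}|(1+\log_{2}|\cS_{t-1}|)\le|\cS_{t-1}|^{2}$. Hence $\lambda=1+4^{r}\log_{2}D$ is at least $1+\log_{2}|\cS_{t}|$ for all $t\le2r$, and $|\cS_{t}|\le D\lambda^{t}$.

Let $\sigma=\{t_{1}<\dots<t_{j}\}\subseteq[2r]$. A set $I=\{i_{1}<\dots<i_{j}\}$ is a \emph{$\sigma$-walk from} $x\in\cS$ if, for each $l$, position $i_{l}$ is light for $x\oplus\{i_{1},\dots,i_{l-1}\}$ in $\cS_{t_{l}-1}$. This is well defined because the sets $\cS_{t}$ are nested and the $l$th flip leads into $\cS_{t_{l}}$. By (L1), there are at most $\lambda^{j}$ such walks from each $x$.

\begin{lemma}\label{lem:unique}
Let $x,y\in\cS$ and $x\oplus y=\{i_{1}<\dots<i_{f}\}$ with $f\le2r$. There is exactly one $\sigma\subseteq[f]$ such that $\{i_{t}:t\in\sigma\}$ is a $\sigma$-walk from $x$ and $\{i_{t}:t\in\bar\sigma\}$ is a $\bar\sigma$-walk from $y$, where $\bar\sigma=[f]\setminus\sigma$.
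\end{lemma}

\begin{proof}
For a candidate $\sigma$ put
\[
x^{t}=x\oplus\{i_{u}:u\le t,\ u\in\sigma\},\qquad y^{t}=y\oplus\{i_{u}:u\le t,\ u\in\bar\sigma\}.
\]
The condition says that, for each $t$, position $i_{t}$ is light in $\cS_{t-1}$ for $x^{t-1}$ if $t\in\sigma$, and for $y^{t-1}$ otherwise. Suppose it holds at all steps before $t$. Then $x^{t-1}$ and $y^{t-1}$ lie in $\cS_{t-1}$ and differ exactly at $i_{t},\dots,i_{f}$. By (L2), exactly one of the choices $t\in\sigma$ and $t\in\bar\sigma$ satisfies the condition at step $t$. Induction on $t$ gives existence and uniqueness.
\end{proof}

\begin{lemma}\label{lem:build}
For each fixed $f\le2r$, all $\sigma$-walks with $\sigma\subseteq[f]$ can be listed and grouped by their endpoints $x\oplus I$ in time $O(nD\lambda^{f})$ and with $O(D\lambda^{f}+n)$ words of additional memory.
\end{lemma}

\begin{proof}
Store a string of $\cS_{t}$ as an index into $\cS$ and a list of at most $t$ flips. It then occupies $O(1)$ words, and any bit can be read in constant time. A list of $L$ such strings can be partitioned recursively by bit $1$, bit $2$, and so on, in time $O(nL)$. The final classes consist of equal strings. If there are no duplicates, the intermediate classes are the sets $T(x,i)$, and their sizes give all light positions.

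At level $t\le f$, use this routine to find the light positions in $\cS_{t-1}$. List the at most $D\lambda^{t}$ candidates for $\cS_{t}$, and use the routine again to merge duplicates, keeping a pointer from each candidate to its representative. Following these pointers lists all walks. One more use of the routine groups them by endpoint.
\end{proof}

\subsection{Matrix evaluation}\label{sec:evaluation}

\subsubsection{Block factorization}

Fix $f\le2r$ and $\sigma\subseteq[f]$, and put $j=|\sigma|$ and $j'=f-j$. For a core $z\in\{0,1\}^{n}$, define a block with row set and column set
\begin{align*}
\mathcal R_{z}&=\{(x,I):\ x\in\cS,\ I\text{ is a $\sigma$-walk from }x,\ x\oplus I=z\},\\
\mathcal C_{z}&=\{(y,J):\ y\in\cS,\ J\text{ is a $\bar\sigma$-walk from }y,\ y\oplus J=z\}.
\end{align*}
Blocks with an empty side are discarded. The remaining blocks form the \emph{family} $(f,\sigma)$, and the number of families is constant. The \emph{size} of a block is $|\mathcal R_{z}|+|\mathcal C_{z}|$. The total size $\mu$ of a family is at most the number of walks, so
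\begin{equation}\label{eq:mass}
\mu\le2D\lambda^{f}.
\end{equation}

Give the row $(x,I)$ the \emph{label} $\hat I=(I,z|_{I})$, and the column $(y,J)$ the label $\hat J=(J,z|_{J})$. There are at most $(2n)^{j}$ possible row labels and $(2n)^{j'}$ possible column labels. Within a block, $I$ determines $x$ and $J$ determines $y$, so no row or column label is repeated. Define signs by $\Gamma_{I}|z\rangle=s(z,I)|z\oplus I\rangle$. Each takes time $O(n)$ to compute, so all of them are obtained within the bounds of Lemma~\ref{lem:build}.

\begin{proposition}\label{prop:factor}
Suppose that for $|F|=f$ every monomial of $P_{F}$ has at most $d$ variables outside $F$. There is a matrix $Q^{f,\sigma}(z)$, indexed by labels, whose entries are polynomials of degree at most $d$ in the bits of $z$. Its coefficients depend linearly on $H$ and do not depend on $\cS$. With these matrices,
\begin{equation}\label{eq:factor}
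(H_{\cS}v)_{x}=\sum_{f,\sigma}\ \sum_{(z,I):\,(x,I)\in\mathcal R_{z}}s(z,I)\sum_{(y,J)\in\mathcal C_{z}}Q^{f,\sigma}_{\hat I\hat J}(z)\,s(z,J)\,v_{y}.
\end{equation}
\end{proposition}

\begin{proof}
Call $I$ and $J$ \emph{compatible} if they are disjoint and the elements of $I$ occupy exactly the ranks $\sigma$ in the increasing order of $F=I\cup J$. For incompatible labels put $Q^{f,\sigma}_{\hat I\hat J}=0$.

For compatible labels, the product $\Gamma_{I}^{\dagger}\Gamma_{F}\Gamma_{J}$ contains each $\gamma_{i}$ with $i\in F$ exactly twice. It therefore equals a sign $\chi(I,J)$ times the identity. Let $Q^{f,\sigma}_{\hat I\hat J}(z)$ be $\chi(I,J)P_{F}(z\oplus J)$, with the bits of $z$ in $F$ replaced by the constants recorded in the labels. Its degree is at most $d$.

Now take a compatible row $(x,I)$ and column $(y,J)$ in the block of $z$. Then $x\oplus y=F$, $|x\rangle=s(z,I)\Gamma_{I}|z\rangle$ and $|y\rangle=s(z,J)\Gamma_{J}|z\rangle$. Equation~(\ref{eq:element}) gives
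\[
\langle x|H|y\rangle=s(z,I)\,\chi(I,J)\,P_{F}(y)\,s(z,J)=s(z,I)\,Q^{f,\sigma}_{\hat I\hat J}(z)\,s(z,J).
\]
By Lemma~\ref{lem:unique}, every ordered pair $(x,y)$ at distance at most $2r$ occurs as a compatible pair in exactly one block of exactly one family. All other elements of $H_{\cS}$ vanish, which proves Eq.~(\ref{eq:factor}).
\end{proof}

Applying a block thus means gathering signed entries of $v$, multiplying by a submatrix of $Q^{f,\sigma}(z)$, and adding the signed results to the output. The coefficients of all the $Q^{f,\sigma}$ are tabulated in time $O(n^{2r})$.

\subsubsection{General method}

Let $\omega(k)$ be the infimum of the exponents $e$ for which an $m\times m$ matrix can be multiplied by an $m\times\lceil m^{k}\rceil$ matrix in $O(m^{e})$ operations. This exponent is unchanged when the three dimensions are permuted. Lotti and Romani \cite{lotti} proved that
\begin{equation}\label{eq:lr}
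\lim_{k\to\infty}\big(\omega(k)-k\big)=1 .
\end{equation}
Below, a \emph{request} asks for the product of a specified matrix with a vector. Since all results are added to the output, requests can be served in any order. The constant $C$ may increase from one statement to the next.

\begin{lemma}\label{lem:batch}
Fix $b\ge1$ and $\eps>0$. Suppose we are given at most $n^{b}$ matrices, each with at most $n^{b}$ rows and columns. Any stream of requests can be served in time $O((m+m')n^{\eps})$ for each request to an $m\times m'$ matrix, plus $O(n^{C})$ in total, with $O(n^{C})$ working memory.
\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:lr}), choose an integer $k$ with $\omega(k)<k+1+\eps/b$. Pad each matrix to size $M\times M$, where $M=\max(m,m')$, and give it a queue. Whenever the queue holds $M^{k}$ vectors, serve them by one rectangular product. The cost per request is $O(M^{1+\eps/b})=O(Mn^{\eps})$. At the end, pad each nonempty queue with zero vectors and serve it. This last step, and the memory for all queues and products, are polynomial in $n$.
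\end{proof}

To handle the dependence on the core we use the standard device of splitting each monomial in two. Put
\[
g(j,j',d)=\max\big\{j,\ j',\ \lceil(j+j'+d)/2\rceil\big\}.
\]

\begin{lemma}\label{lem:poly}
Lemma~\ref{lem:batch} extends to matrices $Q(z)$ with $O(n^{j})$ rows and $O(n^{j'})$ columns whose entries are polynomials of fixed degree at most $d$. A request for $Q(z)u$, in which both $z$ and $u$ may vary, costs $O(n^{g(j,j',d)+\eps})$.
\end{lemma}

\begin{proof}
Write $g=g(j,j',d)$. The integers $g-j$ and $g-j'$ are nonnegative and sum to at least $d$. We can therefore choose nonnegative integers with $d_{1}+d_{2}=d$, $j+d_{1}\le g$ and $j'+d_{2}\le g$. Each entry of $Q$ is a homogeneous form of degree $d$ in $\tilde z=(1,z_{1},\dots,z_{n})$. Hence there is a constant matrix $W$, with $O(n^{g})$ rows and columns, such that
\[
Q(z)u=\big(1\otimes\tilde z^{\otimes d_{1}}\big)^{\mathsf T}\,W\,\big(u\otimes\tilde z^{\otimes d_{2}}\big).
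\]
Forming the input to $W$ and contracting its output take time $O(n^{g})$. Apply Lemma~\ref{lem:batch} to $W$.
\end{proof}

\begin{lemma}\label{lem:family}
All blocks of a family with parameters $j,j',d$ and total size $\mu$ can be applied in time $O(\mu\,n^{\theta+\eps}+n^{C})$, with $O(n^{C})$ working memory, where
\begin{equation}\label{eq:theta}
\theta=\min\Big\{g\big(\min(j,j'),0,d\big),\ \tfrac12\big(g(j,j',d)+\lceil d/2\rceil\big)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
We give one procedure for each term in the minimum.

\emph{First procedure.} Suppose $j\le j'$. Regard each column of $Q=Q^{f,\sigma}$ as a separate $O(n^{j})\times1$ polynomial matrix. Each column $(y,J)$ of each block makes one request to the matrix with label $\hat J$, supplying the core $z$ and the scalar $s(z,J)v_{y}$. From the answer we keep the entries whose labels occur in $\mathcal R_{z}$. If $j>j'$, regard each row of $Q$ as a $1\times O(n^{j'})$ matrix instead. Each row of each block then makes one request, supplying $z$ and the block's input padded with zeros. In both cases there are at most $\mu$ requests, and by Lemma~\ref{lem:poly} each costs $O(n^{g(\min(j,j'),0,d)+\eps})$.

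\emph{Second procedure.} Put $g=g(j,j',d)$, $g_{0}=g(0,0,d)=\lceil d/2\rceil$ and $\tau=n^{(g-g_{0})/2}$. At most $\mu/\tau$ blocks have size greater than $\tau$. Each makes one request to the whole of $Q$, with its input padded with zeros, at cost $O(n^{g+\eps})$. The other blocks have at most $\tau\mu$ elements in total. Each element makes one request to the corresponding entry of $Q$, regarded as a $1\times1$ matrix, at cost $O(n^{g_{0}+\eps})$. Both totals are $O(\mu\,n^{(g+g_{0})/2+\eps})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build the blocks by Lemma~\ref{lem:build}, and evaluate Eq.~(\ref{eq:factor}) by Lemma~\ref{lem:family} with $d=r-\lceil f/2\rceil$. In view of Eq.~(\ref{eq:mass}), it remains to show that $\theta\le\kappa_{r}$. By symmetry assume $j\le j'$. We have $j+j'+2d\le2r$, and so $j+d\le r$. The first term of Eq.~(\ref{eq:theta}) is therefore at most $\max\{j,\lceil r/2\rceil\}$.

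Let $r=2$. If $j\le1$, the first term is at most $1$. Otherwise $j=j'=2$ and $d=0$, and the second term equals $1$.

Let $r\ge3$, so that $\lceil r/2\rceil\le2r/3$. If $j\le2r/3$, the first term is at most $2r/3$. If $j>2r/3$, then
\[
j'+\lceil d/2\rceil\le2r-j<\frac{4r}{3},\qquad
\Big\lceil\frac{j+j'+d}{2}\Big\rceil+\Big\lceil\frac d2\Big\rceil\le r+1\le\frac{4r}{3},
\]
so the second term is at most $2r/3$.
\end{proof}

\subsubsection{Explicit exponents}

Part (a) of Corollary~\ref{cor:explicit} uses the bound
\begin{equation}\label{eq:uz}
\omega(k)\le1+k+\frac1{4k}\qquad(k\ge1/2)
\end{equation}
of Uzna\'nski \cite[Corollary~1.2]{uznanski}; see also Ref.~\cite{amanov}. It extends the recent bound $\omega(1)\le9/4$ \cite{openai}. No other result here depends on these preprints.

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Put $\bar\mu=2D\lambda^{4}$. Preprocessing takes time $O(n\bar\mu+n^{4})$, which is within both claimed bounds. If $d=0$ and $\min(j,j')\le1$, a family has $O(n\bar\mu)$ elements, each found by a table lookup. If $d=1$ and $\min(j,j')=0$, it has at most $\bar\mu$ elements, each computed in time $O(n)$. These families are applied directly. Two cases remain.
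\begin{enumerate}
\item[(i)] $(j,j',d)=(1,1,1)$ or $(0,0,2)$. The first procedure, through Lemma~\ref{lem:poly}, makes at most $\bar\mu$ requests to $O(n)$ constant matrices of dimension $m=\Theta(n)$.
\item[(ii)] $(j,j',d)=(2,2,0)$. For any threshold $\tau$, the second procedure costs $O(\tau\bar\mu)$ plus at most $\bar\mu/\tau$ requests to one constant matrix of dimension $m=\Theta(n^{2})$.
\end{enumerate}

For (a), put $\delta=1/(2c-3)\le1/3$. By Eq.~(\ref{eq:uz}), queues of length $\lceil m^{k}\rceil$ give a cost of $m^{1+1/(4k)+o(1)}$ per request. In case (i) take $k=c-1$. Padding the queues adds $O(n^{c})=O(D)$ requests, and $1/(4k)<\delta$, so the cost is $O(\bar\mu n^{1+\delta})$. In case (ii) take $\tau=n^{1+\delta}$ and $k=(c-1-\delta)/2\ge5/6$. Padding adds $O(n^{c}/\tau)=O(\bar\mu/\tau)$ requests, so the requests cost
\[
\bar\mu\,n^{1-\delta+1/(c-1-\delta)+o(1)} .
\]
Since $2\delta(c-1-\delta)=(2c-2-2\delta)/(2c-3)>1$, this is also $O(\bar\mu n^{1+\delta})$.

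For (b), queues of length $m$ give a cost of $O(m^{w-1})$ per request. Case (i) then costs $O(\bar\mu n^{w-1}+n^{w+1})$. Case (ii), with $\tau=n^{w-1}$, costs $O(\bar\mu n^{w-1}+n^{2w})$. Strassen's algorithm has $w=\log_{2}7<2.81$.
\end{proof}

\subsubsection{Qubit and fermionic optimizations}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Only families with $f\le2$ are needed, and their total size is $O(D\lambda^{2})$. For $f\le1$ every block has a single row or a single column, so these families have $O(D\lambda)$ elements. Each element is a polynomial of degree at most two. During setup we evaluate them by Lemma~\ref{lem:poly}, at cost $O(n^{1+\eps})$ each, and store the values. For $f=2$, two-locality allows us to take $d=0$. Equation~(\ref{eq:theta}) then gives $\theta=1/2$ when $j=j'=1$, and $\theta=0$ otherwise.
\end{proof}

For tensor-product subspaces we need the two-flip case with matrices in place of scalar couplings.

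\begin{lemma}\label{lem:hop}
Let $c_{pq}$, for $p\ne q$, be $m\times m'$ matrices, with $m$ and $m'$ bounded by a fixed polynomial in $n$. Given the blocks of $\cB$, the operator $\sum_{p\ne q}c_{pq}\otimes(E_{pq})_{\cB}$ can be applied in time $O((m+m')D_{\beta}\,n^{1/2+\eps}\log^{2}D+n^{C})$, with $O(n^{C})$ working memory.
\end{lemma}

\begin{proof}
For $p\ne q$, the operator $E_{pq}$ involves only families with $f=2$, and has $d=0$. The blocks and signs depend only on $\cB$, and $Q^{2,\sigma}$ is linear in the operator. Equation~(\ref{eq:factor}) therefore holds for the sum, with each entry $Q^{2,\sigma}_{\hat I\hat J}$ now an $m\times m'$ matrix that does not depend on $z$. The total size of the blocks is $\mu=O(D_{\beta}\log^{2}D)$.

The blocks that have $|\sigma|\ne1$, or size at most $\sqrt n$, contain $O(\mu\sqrt n)$ elements altogether. Each element makes one request to one of $O(n^{2})$ fixed $m\times m'$ matrices. There are at most $\mu/\sqrt n$ other blocks. Each makes one request to the whole of $Q^{2,\sigma}$, which has $O(mn)$ rows and $O(m'n)$ columns. By Lemma~\ref{lem:batch}, both kinds of request cost $O((m+m')\mu\,n^{1/2+\eps}+n^{C})$ in total.
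\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tps}]
Build the blocks of $\cA$ and $\cB$ separately, with $r=2$. We divide the terms of Eq.~(\ref{eq:mol}) into four kinds.

\emph{Same-spin terms.} Proposition~\ref{prop:factor} splits $(H_{\alpha})_{\cA}$ into blocks of total size $O(D_{\alpha}\log^{4}D)$. Each block has polynomial dimensions and can be formed explicitly in time polynomial in $n$. It acts on $D_{\beta}$ vectors, one for each string of $\cB$. Applying Lemma~\ref{lem:batch} to one block at a time gives a total of $O((Dn^{\eps}+D_{\alpha}n^{C})\log^{4}D)$. The term $H_{\beta}$ is symmetric.

\emph{Terms with $p\ne q$ and $p'\ne q'$.} Consider a block of $\cA$ with $f=2$, having $m$ rows and $m'$ columns. Let $c_{p'q'}$ be this block of the operator $\sum_{p\ne q}V_{pq,p'q'}E_{pq}$. The contribution of the block to $H_{\cS}$ is $\sum_{p'\ne q'}c_{p'q'}\otimes(E_{p'q'})_{\cB}$. We form the matrices $c_{p'q'}$ in polynomial time and use Lemma~\ref{lem:hop}. The sum of $m+m'$ over all such blocks is $O(D_{\alpha}\log^{2}D)$, so the total is $O((Dn^{1/2+\eps}+D_{\alpha}n^{C})\log^{4}D)$.

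\emph{Terms with $p=q$ and $p'\ne q'$.} For each $x\in\cA$, use Lemma~\ref{lem:hop} with the scalars $c_{p'q'}=\sum_{p}V_{pp,p'q'}x_{p}$. The total is $O(Dn^{1/2+\eps}\log^{2}D+D_{\alpha}n^{C})$. The terms with $p\ne q$ and $p'=q'$ are symmetric.

\emph{Terms with $p=q$ and $p'=q'$.} These are diagonal, with value $x^{\mathsf T}Uy$ at $(x,y)$, where $U_{pp'}=V_{pp,p'p'}$. Divide $\cA$ into $\lceil D_{\alpha}/n\rceil$ sets of at most $n$ strings. For each set, form the matrix with rows $x^{\mathsf T}U$ and apply it to all $y\in\cB$ by Lemma~\ref{lem:batch}. The total is $O(Dn^{\eps}+(D_{\alpha}+D_{\beta})n^{C})$.

Summing gives the time bound. Apart from the two lists of blocks and the input and output vectors, only $O(n^{C})$ words are held at any time.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
(a) Let $\cS$ consist of all strings with $k$ ones. Each has $\binom kr\binom{n-k}r$ neighbors in $\cS$ at distance $2r$. The element joining it to such a neighbor is, up to sign, one coefficient of the normal-ordered fermionic Hamiltonian. For qubits, each string has $k(n-k)$ neighbors at distance two, joined to it by the couplings $X_{i}X_{j}$. For tensor products, let $\cA=\cB$ consist of all strings of length $n/2$ with $k$ ones. Each row then has $k^{2}(n/2-k)^{2}$ opposite-spin double excitations, with elements $\pm V_{pq,p'q'}$.

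(b) Take $H=\sum_{i}\hat n_{i}$, let $v$ be the all-ones vector, and let $\cS$ be any $D$ strings of even weight. The output lists the weights of the strings. Flipping any one input bit gives another list of distinct strings, with a different output. Every bit must therefore be read.

(c) Divide the modes into three consecutive sets of size $\ell$. Let $\cS$ contain the strings with one particle $a$ in the first set, one particle $b$ in the second, and one of $K$ fixed patterns on the third. For an $m\times m$ matrix $V$, put
\[
H=\sum_{a,b,a',b'}V_{(a,b),(a',b')}\,f_{a}^{\dagger}f_{b}^{\dagger}f_{b'}f_{a'},
\]
with $a,a'$ in the first set and $b,b'$ in the second. This operator preserves the pattern and acts as $V$ on the pair $(a,b)$. Hence $H_{\cS}=V\otimes1_{K}$, and $H_{\cS}v$ is the product of $V$ with $v$ arranged as an $m\times K$ matrix.
\end{proof}

\end{document}
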